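\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\QLE}{\mathrm{QLE}}
\newcommand{\CR}{\mathrm{CR}}

\title{Quantum Loewner evolution:\\ scaling limits of DLA and the three phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller and Sheffield introduced quantum Loewner evolution (QLE) as a candidate scaling limit for growth models on random planar maps. We show that diffusion-limited aggregation (DLA) on the spanning-tree-weighted map has subsequential scaling limits, and that each of them solves the $\QLE(2,1)$ equations: it is a Loewner chain on $\sqrt2$-Liouville quantum gravity driven by the chaos measure $e^{-\phi/\sqrt2}$ of the current boundary field $\phi$. We also show that the original QLE of Miller and Sheffield has three phases, with transitions at $\kappa=4$ and $\kappa=8$.
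\end{abstract}

\tableofcontents

\section{Introduction}

Diffusion-limited aggregation (DLA) grows a cluster by repeatedly attaching an edge sampled from harmonic measure. Its scaling limit on $\mathbb Z^2$ is unknown. Miller and Sheffield~\cite{MS16} observed that there is more structure on a planar map weighted by its number of spanning trees: the complement of a DLA cluster then has the same law as the complement of a loop-erased random walk. This led them to quantum Loewner evolution (QLE), a family of growth processes on Liouville quantum gravity (LQG) built from Schramm--Loewner evolution (SLE). They proposed $\QLE(2,1)$ as the scaling limit of DLA on such maps.

The continuum tool behind QLE is the conformal welding of a radial SLE curve~\cite{She16,MS16,AY24}. Ang and Yu~\cite{AY24} developed radial welding by quantum length. Ang and Mithal~\cite{AM26} used it to construct a variant of QLE in quantum natural time and to show that this variant has three phases. As noted in~\cite{AY24}, the phases of the original QLE remained open.

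In this paper we derive the QLE equations from DLA (Theorem~\ref{thm:dla}) and establish the phases of the original QLE (Theorem~\ref{thm:phases}).

\subsection{Quantum Loewner evolution}\label{sec:qle}

Fix $\kappa>1$ and put
\[
\gamma=\min(\sqrt\kappa,4/\sqrt\kappa),\qquad Q=\frac\gamma2+\frac2\gamma,\qquad \alpha=Q+\frac1{\sqrt\kappa}.
\]
For a field $h$ and a conformal map $g$, write $g\bullet h=h\circ g^{-1}+Q\log|(g^{-1})'|$. We identify $\partial\bbD$ with $\bbT=\bbR/2\pi\mathbb Z$. For a variant $\phi$ of the free boundary Gaussian free field (GFF) on $\bbD$, let $\mu_\phi$ and $\ell_\phi$ be the quantum area and boundary length measures. Let $\nu_\phi$ be the chaos measure $e^{-\phi/\sqrt\kappa}\,du$ on $\bbT$.

A measure $\sigma$ on time $\times\,\bbT$ drives conformal maps $g_t$ onto $\bbD$ through the Loewner equation
\begin{equation}\label{eq:loewner}
dg_t(z)=g_t(z)\int_\bbT\frac{e^{iu}+g_t(z)}{e^{iu}-g_t(z)}\,\sigma(dt,du).
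\end{equation}
We write $D_t$ for the domain of $g_t$ and $K_t$ for its complement. The \emph{QLE equations} of~\cite{MS16} couple~\eqref{eq:loewner} to a field $h$ by requiring, up to a time change, that
\begin{equation}\label{eq:qle}
\phi_t=g_t\bullet h,\qquad \sigma(dt,du)=\nu_{\phi_t}(du)\,dt .
\end{equation}
The case $\kappa=2$ is called $\QLE(2,1)$.

Miller and Sheffield construct solutions as follows. Let $h_0$ be a free boundary GFF on $\bbD$ with mean zero on $\partial\bbD$, and let $U$ be an independent uniform point of $\bbT$. Let $\sP$ be the law of $(\phi,U)$, where
\[
\phi=h_0-\alpha\log|\cdot|+\tfrac2{\sqrt\kappa}\log|\cdot-e^{iU}| .
\]
By Girsanov's theorem, the conditional law of $U$ given $\phi$ is proportional to $\nu_\phi$. By~\cite[Theorem 5.1]{MS16}, the law $\sP$ is invariant, modulo additive constants, under growing an independent radial $\SLE_\kappa$ from $U$ for a fixed capacity time and mapping out.

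The \emph{$\delta$-approximation} starts from a sample $(h,U)$ of $\sP$. It grows radial $\SLE_\kappa$ for capacity time $\delta$, resamples the tip from the current normalized measure $\nu_\phi$, and repeats. By the \emph{original QLE} we mean any subsequential limit in law, as $\delta\to0$, of $h$ together with the driving measure~\cite[Section 6]{MS16}.

\subsection{The scaling limit of DLA}\label{sec:dla}

Let $\kappa=2$, so $\gamma=\sqrt2$. Let $(M,T,v_0)$ be the infinite spanning-tree-decorated planar map, that is, the local limit of uniform spanning-tree-decorated maps around a uniform vertex $v_0$. The map $M$ is recurrent and has a harmonic measure from infinity~\cite{GP21}. DLA is the sequence of trees $X_m$ with $X_0=\{v_0\}$ in which $X_{m+1}$ is obtained by adding the edge along which a random walk from infinity first enters $X_m$.

Let $(\bbC,h,0,\infty)$ be a $\gamma$-quantum cone. Let $\eta$ be an independent whole-plane $\SLE_2$ from $0$ to $\infty$, parametrized by quantum length. We consider a sequence, indexed by $n$, of planar embeddings of $M$ in $\bbC$ with $v_0$ at the origin and the following properties.
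\begin{enumerate}
\item[(E1)] Let $\mu^n$ give mass $1/n$ to each vertex. Let $\Gamma^n(t)$ be the position after $\lfloor t\sqrt n\rfloor$ steps along the branch of $T$ from $v_0$ to infinity. With quantum area and length suitably normalized, $(\mu^n,\Gamma^n)\to(\mu_h,\eta)$ in law, vaguely and locally uniformly.
\item[(E2)] For each $R$, two quantities tend to zero in probability. The first is the largest diameter of a face meeting $B(0,R)$. The second is the largest Prokhorov distance, over starting vertices in $B(0,R)$, between random walk on $M$ and Brownian motion, stopped on leaving $B(0,2R)$ and viewed modulo parametrization.
\end{enumerate}
These properties are the whole-plane form of the convergence of tree-weighted maps under conformal embeddings, due to Holden~\cite{Hol26} and Holden and Yu~\cite{HY26}. The statement on $\Gamma^n$ is read off from the convergence of the Peano curve and its contour walk~\cite{DMS21}. We take (E1) and (E2) as input and use nothing else from those papers.

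Let $\sL$ be the law of $h_0-\alpha\log|\cdot|+\mathbf c$, where $\mathbf c$ is sampled from $e^{c/\sqrt2}dc$. This is the Liouville field on $\bbD$ with an insertion of size $\alpha=2\sqrt2$ at the origin. Let $\sL_t$ be the probability law obtained by conditioning on boundary length $2t$. For a continuum $K\subset\bbC$, we uniformize the outer component of its complement by the map $g$ onto $\bbD$ with $g(z)\sim e^s/z$ at infinity. Here $s$ is the logarithm of the capacity of $K$.

\begin{theorem}\label{thm:dla}
For any embeddings satisfying (E1) and (E2), the laws of $\big(\mu^n,(X_{\lfloor t\sqrt n\rfloor})_{t\ge0}\big)$ are tight, where the clusters converge in the Hausdorff metric locally uniformly in $t$. There is a universal constant $c_*\in(0,\infty)$ such that every subsequential limit $(\mu_h,(K_t)_{t\ge0})$ has the following properties.
\begin{enumerate}[(a)]
\item Almost surely $(K_t)$ is a continuous increasing family of continua with $K_0=\{0\}$. Each $K_t$ has connected complement and $\mu_h(K_t)=0$.
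\item Let $g_t$ uniformize the complement of $K_t$. For each $t>0$, the field $\phi_t=g_t\bullet h$ has law $\sL_t$ up to rotation.
\item Almost surely $(g_t)$ solves the Loewner equation~\eqref{eq:loewner} with
\[
\sigma(dt,du)=c_*\,\nu_{\phi_t}(du)\,dt,\qquad \nu_{\phi_t}(du)=e^{-\phi_t(u)/\sqrt2}\,du .
\]
\end{enumerate}
\end{theorem}

Thus every scaling limit of DLA solves the $\QLE(2,1)$ equations. At each fixed time its complement is the same quantum surface in law as the complement of $\SLE_2$. In contrast with SLE, its driving measure has full support and no atoms.

Two things are not proved here. We do not show that the limit is unique. We also do not show that $K_t$ is a local set of $h$, which is the additional property behind the martingale formulation of QLE in~\cite{MS16}. In particular, we do not identify the DLA limits with limits of the $\delta$-approximations.

\subsection{The phases of the original QLE}

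Let $T_z$ be the time at which $z\in\bbD$ joins the hull, and let $\CR_t(z)$ be the conformal radius of $D_t$ seen from $z$. A point with $T_z<\infty$ is \emph{hit} if $\CR_t(z)\to0$ as $t\uparrow T_z$, and \emph{swallowed} otherwise. A swallowed point joins the hull together with a neighborhood.

\begin{theorem}\label{thm:phases}
For the original QLE with parameter $\kappa>1$, the following holds almost surely.
\begin{enumerate}[(a)]
\item If $\kappa\le4$, then $\mu_h(K_t)=0$ for all $t$. In particular $K_t$ has empty interior and no point is swallowed.
\item If $4<\kappa<8$, then $t\mapsto\mu_h(K_t)$ is strictly increasing, and $\mu_h$-almost every point of $K_t$ is swallowed.
\item If $\kappa\ge8$, then $t\mapsto\mu_h(K_t)$ is strictly increasing, $K_t$ has nonempty interior for $t>0$, and every point of $K_t\cap\bbD$ is hit.
\end{enumerate}
\end{theorem}

We now describe the proof of Theorem~\ref{thm:dla}. The difficulty is that DLA samples edges uniformly with respect to harmonic measure, whereas capacity is gained at exceptional edges, on which the singular measure $\nu_\phi$ lives. The DLA rule therefore does not directly determine $\sigma$.

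The argument has three steps. First, a sum over steps of a function of the complement and the next edge has the same expectation for DLA and for loop-erased random walk. This gives first moment bounds on $\sigma$. Second, a discrete Hadamard formula shows that in the limit, boundary length is created uniformly and is transported by the Loewner flow. Third, we apply this transport equation to the logarithm of the length measure smoothed at scale $\eps$. After averaging over scales, the transport term becomes a multiple of $\sigma$ and the creation term becomes a multiple of $\nu_{\phi_t}dt$, and the two must cancel. The same computation for the area measure gives the strict monotonicity in Theorem~\ref{thm:phases}.

The comparison of DLA with loop-erased random walk is due to~\cite{MS16}. Gwynne and Pfeffer~\cite{GP21} used it to compute the growth exponent of the graph diameter of the cluster. Convergence of Poisson kernels on planar graphs goes back to Yadin and Yehudayoff~\cite{YY11}; we need a version up to the boundary, which we prove by an energy estimate.

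\medskip\noindent\textbf{Outline.} Section~\ref{sec:prelim} collects facts on LQG and on the map. Section~\ref{sec:flux} carries out the averaging over scales, and Section~\ref{sec:discrete} proves the Hadamard formula. Theorems~\ref{thm:dla} and~\ref{thm:phases} are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

We use freely that subcritical chaos measures have negative moments of all orders. We also use that, for $\gamma<2$, almost surely $\mu_{g\bullet h}=g_*\mu_h$ for all conformal maps $g$ simultaneously~\cite{SW16}. In this section $\kappa=2$.

\subsection{Recovering the field from the measure}

\begin{lemma}\label{lem:recover}
There is a measurable map $\mathcal R$ such that $\mathcal R(\mu_\phi)=\phi$ almost everywhere for each of the laws above, and almost surely $\mathcal R(g_*\mu_h)=g\bullet h$ for all conformal maps $g$.
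\end{lemma}

\begin{proof}
This is a version of the theorem of~\cite{BSS23}. For a whole-plane GFF $h$ with circle averages $h_\eps$, the process
\[
z\mapsto\gamma^{-1}\log\mu_h(B(\eps z,\eps))-h_\eps(\eps z)-Q\log\eps
\]
is stationary, ergodic and square integrable, and its law does not depend on $\eps$. Let $c_0$ be its mean. Then $\gamma^{-1}\log\mu_h(B(\cdot,\eps))-Q\log\eps-c_0\to h$ in probability in $H^{-1}_{\rm loc}$. Choose $\eps_j\to0$ such that the convergence is almost sure along $(r\eps_j)$ for every rational $r>0$, and define $\mathcal R$ as this limit along $(\eps_j)$. The first claim follows by local absolute continuity.

Now let $f=g^{-1}$. For $z$ in a sufficiently small open set, $f(B(z,\eps_j))$ lies between the balls about $f(z)$ of radii $r\eps_j$ and $r'\eps_j$, where $r<r'$ are rationals as close to $|f'(z)|$ as we like. Testing against nonnegative functions and using a partition of unity gives $\mathcal R(g_*\mu_h)=h\circ f+Q\log|f'|$.
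\end{proof}

\subsection{Cutting the quantum cone along $\SLE_2$}

Let $\sM$ be the law of $(\phi+\mathbf c,U)$, where $(\phi,U)\sim\sP$ and $\mathbf c$ is sampled from Lebesgue measure. Under $\sL$ the boundary length is distributed as a multiple of Lebesgue measure. Girsanov's theorem therefore gives
\begin{equation}\label{eq:root}
\int_0^\infty dt\,\sL_t(d\phi)\,\nu_\phi(du)=C\,\sM(d\phi,du).
\end{equation}
If we restrict $\sM$ to $\{|\ell_\phi|\in[2t_1,2t_2]\}$ and forget the additive constant, we get a finite multiple of $\sP$.

\begin{lemma}\label{lem:sle}
Let $g_t$ uniformize the complement of $\eta([0,t])$. Let $s(t)$ be the log-capacity, $U_t$ the angle of the tip, and $\phi_t=g_t\bullet h$.
\begin{enumerate}[(a)]
\item For rotation invariant $F\ge0$ we have $\bbE\int F(\phi_t,U_t)\,ds(t)=C\,\sM[F]$.
\item The field $\phi_t$ has law $\sL_t$ up to rotation.
\end{enumerate}
\end{lemma}

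\begin{proof}
(a) For each $s$, rescale the plane by $e^{-s}$. The curve becomes a whole-plane $\SLE_2$ stopped at capacity one. Integrating over $s$ turns the cone into a whole-plane GFF minus $\gamma\log|\cdot|$ plus a constant sampled from a multiple of Lebesgue measure; this is the uniform embedding of the cone~\cite[Section 5.2]{AY24}.

It remains to see that the cut field has law $\sP$ modulo constants. Run the $\sP$-stationary radial $\SLE_2$ for capacity time $T$, apply $z\mapsto e^{-T}/z$, and let $T\to\infty$. Since $\alpha=2Q-\gamma$, the field and the curve converge to the whole-plane pair just described. The cut field has law $\sP$ for every $T$.

(b) We use~\cite[Theorem 1.1]{AY24} with $W_1=W_2=W_3=2$. Take a quantum disk with three length-typical boundary points, and weld two of its arcs of equal length $r$, where $r$ is integrated against Lebesgue measure. The theorem says that the result is the Liouville field with a bulk insertion of size $Q-1/\gamma=\gamma$, decorated by an independent radial $\SLE_2$. The boundary insertion has size $\gamma-2/\gamma=0$.

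If the third arc has length $l$, then cutting along $t$ units of the curve replaces $(r,l)$ by $(r-t,l+2t)$. So cutting maps this Liouville measure to its restriction to $\{l>2t\}$. The insertions $\gamma$ and $\alpha=2Q-\gamma$ have the same conformal weight. Hence the reweighting argument of~\cite{AHS24} changes the first into the second without changing the law of the curve.

We conclude that cutting a sample of $\sL_\eps$ along $t$ units of an independent radial $\SLE_2$, started from a uniform angle, gives $\sL_{t+\eps}$. The laws $\sL_\eps$ differ from one another by an additive constant. Letting $\eps\to0$ thus amounts to zooming in at the insertion, and the decorated surface converges to $(h,\eta)$ as in (a).
\end{proof}

\subsection{DLA and loop-erased random walk}

Let $X_m$ be either the DLA cluster or the first $m$ edges of the branch of $T$ from $v_0$. We refer to the second process as LERW. Cutting $M$ along $X_m$ gives a map $\widehat M_m$ with a simple boundary of length $2m$. Let $e_{m+1}$ be the next edge added. The following is from~\cite{MS16,GP21}, and we recall the proof.

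\begin{lemma}\label{lem:shuffle}
For each $m$, the pair $(\widehat M_m,e_{m+1})$, with no other marking, has the same law for DLA and for LERW.
\end{lemma}

\begin{proof}
Consider finite maps with a spanning tree, a vertex $v_0$, and a root corner at tree distance more than $m$ from $v_0$. Cut along the first $m$ edges of the branch from $v_0$ to the root. This is a bijection onto rooted maps with a simple boundary of length $2m$ and a wired spanning forest. Its inverse zips up the boundary, starting from the endpoint of the branch from the root.

Hence the forest is uniform given the cut map. By Wilson's algorithm, $e_{m+1}$ has the law of harmonic measure from the root. In the local limit, the conditional law of $e_{m+1}$ given $\widehat M_m$ for LERW is harmonic measure from infinity. The same holds for DLA by definition. Since $(\widehat M_m,e_{m+1})$ determines $\widehat M_{m+1}$, the lemma follows by induction.
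\end{proof}

\section{Averaging the Loewner flow over scales}\label{sec:flux}

We use the coordinate $w$ with $z=e^{iw}$, in which~\eqref{eq:loewner} reads
\[
dw=\int v(w-u)\,\sigma(dt,du),\qquad v(w)=\cot(w/2).
\]
Two cases are treated together. Either $\kappa=2$ and $\lambda=\ell_\phi$, or $\kappa>4$ and $\lambda=\mu_\phi$.

Fix a smooth compactly supported $\chi\ge0$ on $\bbC$ with $\chi(0)>0$ and $\int_\bbR\chi=1$. For $x\in\bbT$ put $\chi_{\eps,x}(w)=\chi((w-x)/\eps)$. For a smooth function $\psi$ on $\bbT$, define
\[
\Phi_\eps(\lambda)=\eps\int_\bbT\psi(x)\log\lambda(\chi_{\eps,x})\,dx,\qquad
A_\eps(\phi,u)=\eps\int_\bbT\psi(x)\,\frac{\lambda\big(\nabla\chi_{\eps,x}\cdot v(\cdot-u)\big)}{\lambda(\chi_{\eps,x})}\,dx .
\]
So $A_\eps$ is the derivative of $\Phi_\eps$ when $\lambda$ is transported by the Loewner field with a pole at $u$. When $\kappa=2$ we also set
\[
Y_\eps(\phi,u)=\eps^2\int_\bbT\frac{\psi(x)\,\chi_{\eps,x}(u)}{\ell_\phi(\chi_{\eps,x})\,\nu_\phi(\chi_{\eps,x})}\,dx,
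\qquad\text{so that}\qquad
\int Y_\eps\,d\nu_\phi=\eps^2\int_\bbT\frac{\psi(x)\,dx}{\ell_\phi(\chi_{\eps,x})}.
\]
Both $A_\eps$ and $Y_\eps$ are unchanged when a constant is added to $\phi$. For a fixed field from Section~\ref{sec:prelim} or from $\sP$, we have $\Phi_\eps=O(\eps\log(1/\eps))$ in probability.

\begin{proposition}\label{prop:flux}
For fixed $\eps$, the integral defining $A_\eps$ converges absolutely in $L^1(\sP)$. There are constants $a_*\in\bbR$ and $y_*\in(0,\infty)$, not depending on $\psi$, such that in $L^1(\sP)$
\[
\frac1k\sum_{j=k+1}^{2k}A_{2^{-j}}(\phi,U)\to a_*\psi(U),\qquad
\frac1k\sum_{j=k+1}^{2k}Y_{2^{-j}}(\phi,U)\to y_*\psi(U).
\]
\end{proposition}

\begin{proof}
Rotate so that $U=0$. Near $0$ we may write $\phi$ as a smooth Gaussian function plus the field
\[
\phi^0=(\text{free boundary GFF on the half-plane})+\tfrac2{\sqrt\kappa}\log|w| .
\]
Modulo constants, $\phi^0$ is scale invariant, and scaling by $2$ is ergodic.

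\medskip\noindent\textbf{Step 1: Moments.} Let $B_r$ be the half-disk of radius $r\le1$ about $0$. For $p$ slightly larger than $1/2$, scaling gives $\bbE\,\lambda(B_r)^p\le Cr^{\zeta(p)}$, where
\[
\zeta(p)=\tfrac52p-\tfrac12p^2\quad\text{for length},\qquad \zeta(p)=(2+\gamma^2)p-\gamma^2p^2\quad\text{for area}.
\]
In the area case the moment is finite by subadditivity over Whitney squares, because $(2+\gamma^2/2)p-\gamma^2p^2>1$ for $1/2<p<2/\gamma^2$. In both cases $\zeta(1/2)>1$.

A smooth nonnegative function satisfies $|\nabla\chi|\le C\chi^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\frac{\lambda(|\nabla\chi_{1,x}|\,1_B)}{\lambda(\chi_{1,x})}\le C\Big(\frac{\lambda(B\cap\operatorname{supp}\chi_{1,x})}{\lambda(\chi_{1,x})}\Big)^{1/2}
\end{equation}
for every set $B$. Sum~\eqref{eq:cs} over dyadic half-disks and apply H\"older's inequality with the negative moments. This shows that $\lambda(|\nabla\chi_{1,x}|/|w|)/\lambda(\chi_{1,x})$ is bounded in $L^q$ for some $q>1$, locally uniformly in $x$. The first assertion follows.

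\medskip\noindent\textbf{Step 2: Points far from the pole.} Use a smooth cutoff at scale $R\eps$ to write $\psi=\psi_1+\psi_2$, where $\psi_1$ is supported in $\{|x|\le2R\eps\}$ and $\psi_2$ in $\{|x|\ge R\eps\}$. For $x$ in the support of $\psi_2$ and $w$ in that of $\chi_{\eps,x}$, we have $v(w)=v(x)+O(\eps/x^2)$. By~\eqref{eq:cs} at scale $\eps$, the error term contributes $O(\eps\int_{|x|\ge R\eps}x^{-2}dx)=O(1/R)$ to $A_\eps$ in $L^1$.

Since $v(x)$ is real, the main term is
\[
-\eps\int\psi_2v\,\partial_x\log\lambda(\chi_{\eps,x})\,dx=\eps\int(\psi_2v)'(x)\,\log\frac{\lambda(\chi_{\eps,x})}{\lambda(\chi_{\eps,0})}\,dx .
\]
Here $|(\psi_2v)'|\le C/x^2$, and the logarithm has $L^1$ norm $O(\log(|x|/\eps))$. So this term is $O(R^{-1}\log R)$ in $L^1$, uniformly in $\eps$.

\medskip\noindent\textbf{Step 3: Points near the pole.} Substitute $x=\eps x'$ and $w=\eps w'$. We have $\eps v(\eps w')=2/w'+O(\eps^2)$, and the smooth part of the field multiplies $\lambda$ by a constant times $1+O(\eps)$. By Step 1, the contribution of $\psi_1$ equals $\psi(0)F_R(\phi^0(\eps\,\cdot))+o(1)$ in $L^1$, where $F_R$ is an integrable functional that does not depend on $\eps$ or $\psi$.

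By the ergodic theorem, its averages converge in $L^1$ to $\psi(0)\,\bbE F_R$. By Step 2, the numbers $\bbE F_R$ converge as $R\to\infty$ to some $a_*$, and the claim for $A_\eps$ follows.

For $\kappa=2$, rescaling space by $\eps$ multiplies each of $\ell_\phi$ and $\nu_\phi$ by $\eps^{3/2}$. Thus $Y_\eps=\psi(0)F(\phi^0(\eps\,\cdot))+o(1)$ in $L^1$, where $F>0$ has moments of all orders. The ergodic theorem applies again.
\end{proof}

\section{A discrete Hadamard formula}\label{sec:discrete}

Let $X$ be a finite subtree of $M$. Call an edge from a vertex of $X$ to a vertex outside $X$ a \emph{boundary edge}, and let $x_f$ be the outer endpoint of a boundary edge $f$. The boundary edges and the \emph{sides} of the edges of $X$ are cyclically ordered around $X$.

Let $G(y,x)$ be the Green function of the walk killed on $X$, divided by $\deg x$, so that it is symmetric. Bounded functions that are harmonic outside a finite set have a limit at infinity~\cite{GP21}. Put $a(x)=G(\infty,x)$. Then the harmonic measure of $f$ is $a(x_f)$.

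Fix a boundary edge $e$, and let $\pi(x)$ be the probability of hitting $x_e$ before $X$. Put
\[
p=\pi/\pi(\infty),\qquad \Delta=a(x_e)\,\pi(\infty).
\]
By the strong Markov property, adding $e$ to $X$ replaces $a$ by
\begin{equation}\label{eq:step}
a-\Delta\,p .
\end{equation}
In particular, each boundary edge $f\ne e$ loses harmonic measure $\Delta\,p(x_f)$.

Assign to the boundary edges consecutive arcs of $\bbT$, of length $2\pi$ times their harmonic measure, with the arc of $e$ centered at $0$. This gives each side $c$ an angle $\theta(c)\in(0,2\pi)$. The angle of a boundary edge is the midpoint of its arc.

Let $|d(c)|$ be $2\pi$ times the harmonic measure lost by the edges between $c$ and the angle $\pi$, where the edge covering $\pi$ is counted proportionally. Give $d(c)$ the sign of $\pi-\theta(c)$. So $d(c)$ is the displacement of $c$ when $e$ is added and the point opposite to $e$ is held fixed. Finally, let $\Psi(x)$ be the expectation of $e^{i\theta}$ at the edge along which the walk from $x$ enters $X$. All these objects depend only on the cut map and on $e$.

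\begin{proposition}\label{prop:hadamard}
Consider a deterministic sequence of embedded maps for which the convergences in (E2) hold. There are constants $k_n>0$ with the following property. Fix $R,\delta>0$. Let $X\subset B(0,R)$ be a subtree of diameter at least $1/R$, let $g$ uniformize its complement, and let $e^{iu}$ be the image of the point where $e$ is attached. Then, uniformly in $X$ and $e$ as $n\to\infty$:
\begin{enumerate}[(a)]
\item the image under $g$ of each side or boundary edge $c$ is within $o(1)$ of $e^{i(u+\theta(c))}$, and $\Psi(x)=e^{-iu}g(x)+o(1)$ for all $x\notin X$;
\item $a(x)/k_n=-\log|g(x)|+o(1)$ on bounded sets;
\item $p(x)=\dfrac{1-|g(x)|^2}{|g(x)-e^{iu}|^2}+o(1)$ whenever $|g(x)-e^{iu}|\ge\delta$;
\item $d(c)=\dfrac\Delta{k_n}\big(v(\theta(c))+o(1)\big)$ whenever $\theta(c)\in[\delta,2\pi-\delta]$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat an arbitrary sequence of pairs $(X,e)$, and we pass to subsequences freely.

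\medskip\noindent\textbf{Step 1: The walk in the disk.} By the Beurling estimate, a curve of diameter $r$ in a bounded part of the complement of $X$ has image of diameter $O(\sqrt r)$ under $g$. By (E2), a walk started near $X$ is likely to make a loop around its starting point before moving far. By planarity it then hits $X$. It follows that the image under $g$ of the walk killed on $X$ converges to Brownian motion killed on $\partial\bbD$. The convergence is uniform in the starting point and holds up to the hitting time of any fixed neighborhood of $0$.

Level sets of a harmonic function contain paths reaching the boundary of its domain, and the walk crosses any macroscopic path with probability bounded below. So the usual planar argument gives Harnack's inequality and asymptotic equicontinuity on macroscopic scales. Locally bounded harmonic functions, transported by $g$, therefore have harmonic subsequential limits.

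By recurrence, a bounded harmonic function outside a large circuit lies between its extreme values on that circuit. Thus, for bounded functions, the limit extends across $0$ and the value at infinity converges to the value at $0$. Applying this to the hitting probabilities of arcs and to $\Psi$ gives (a).

\medskip\noindent\textbf{Step 2: Proof of (b).} Normalize $a$ by its value at a vertex at distance about $10R$ from the origin. Any limit is positive and harmonic on $\bbD\setminus\{0\}$, and it vanishes on $\partial\bbD$ by Step 1. So it is a multiple of $-\log|z|$.

If $X\subset X'$, the functions $a$ of the two trees differ by at most the maximum of the first on $X'$. Comparing logarithmic growth shows that their normalizing constants are asymptotically equal. Any two trees can be compared with a tree containing the vertices of both. Hence one sequence $k_n$ works for all $X$.

\medskip\noindent\textbf{Step 3: Proof of (c).} Suppose $|g(x)-e^{iu}|\ge\delta$. By the maximum principle, there is a path from $x$ to $x_e$ on which $\pi\ge\pi(x)$. Its image has diameter at least $\delta/2$. Such a path is crossed either by every loop around $0$ in some fixed annulus, or by every inward-to-outward passage to $\partial\bbD$ through some fixed sector. So the walk from infinity hits it before $X$ with probability at least $c(\delta)>0$. This gives $p(x)\le1/c(\delta)$.

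Any limit of $p$ is therefore positive and harmonic in $\bbD$, equals $1$ at $0$, and vanishes on $\partial\bbD\setminus\{e^{iu}\}$. It is the Poisson kernel.

The same argument applies to $q=G(y,\cdot)/a(y)$ when $g(y)\to z\in\bbD\setminus\{0\}$. It shows that, away from $z$, the function $q$ converges to $G_\bbD(z,\cdot)/G_\bbD(z,0)$, where $G_\bbD$ is the Green function of the disk.

\medskip\noindent\textbf{Step 4: Cutoffs.} Let $\cE$ be the discrete Dirichlet form. Fix an arc $I\subset\partial\bbD$ and $\rho>0$. We construct a function $\xi$ on the cut map with values in $[0,1]$. It equals $1$ near $I$, vanishes outside the $\rho$-neighborhood of $I$, and satisfies
\begin{equation}\label{eq:cutoff}
\cE(\xi,\xi)\le C(\rho)/k_n .
\end{equation}

Let $B\subset\bbC$ be a fixed small ball. Let $a_B$ be the function $a$ of a tree in $\frac32B$ that contains all vertices of $B$. By (b), $a_B\ge ck_n$ outside $2B$. Since $a_B$ has unit flux, $\min(a_B,L)$ has energy at most $L$. So $\xi_B=(1-a_B/(ck_n))^+$ equals $1$ on $B$, vanishes outside $2B$, and has energy at most $1/(ck_n)$.

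Cover $B(0,2R)$ by finitely many such balls. View each $\xi_B$ on the cut map, and keep only those components of its support whose images come within $\rho/2$ of $I$. If the balls are small enough, these components have images of diameter less than $\rho/2$ by Step 1. The maximum of the resulting functions is the desired $\xi$.

\medskip\noindent\textbf{Step 5: Proof of (d).} Let $I$ be a closed arc not containing $e^{iu}$, and let $\rho$ be small. Take $q$ as in Step 3 with $z=(1-\eps)e^{iu}$, and put $w=p-q$. By Step 3, the supremum of $|w|$ over the $2\rho$-neighborhood of $I$ tends to zero as $n\to\infty$ and then $\eps\to0$.

The function $w$ is harmonic on this neighborhood and vanishes on the boundary. Summation by parts, the Cauchy--Schwarz inequality and Caccioppoli's inequality give
\[
\Big|\sum_f\xi(f)^2\,w(x_f)\Big|=|\cE(\xi^2,w)|\le C\,\cE(\xi,\xi)\sup|w| ,
\]
where $\xi(f)$ is the value of $\xi$ at the boundary endpoint of $f$. By~\eqref{eq:cutoff}, the left side is negligible after multiplication by $k_n$.

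For any arc $J$, the sum $\sum_{f\in J}q(x_f)$ equals $\bbP_y[\text{the walk enters $X$ through $J$}]/a(y)$. By Step 1 and (b), $k_n$ times this sum converges to the harmonic measure of $J$ from $z$ divided by $-\log|z|$. Since $p$ and $q$ are nonnegative, we may sandwich $I$ between slightly smaller and larger arcs. Letting $\eps\to0$ and then $\rho\to0$, we obtain
\[
2\pi k_n\sum_{f\in I}p(x_f)=\int_I\frac{d\theta}{2\sin^2((\theta-u)/2)}+o(1).
\]
By monotonicity in $I$, this is uniform over arcs at distance at least $\delta/2$ from $e^{iu}$. Together with~\eqref{eq:step} it gives (d).
\end{proof}

\section{Proof of Theorem~\ref{thm:dla}}\label{sec:proof1}

By Skorokhod's theorem we may assume that the convergences in (E1) and (E2) are almost sure. We attach the index $m$ to the objects of Section~\ref{sec:discrete} for the pair $(X_m,e_{m+1})$. The \emph{state} after $m$ steps is
\[
S_m=(\mu_m,\ell_m),\qquad \mu_m=\frac1n\sum_{x\notin X_m}\delta_{\Psi_m(x)},\qquad \ell_m=\frac1{\sqrt n}\sum_c\delta_{\theta_m(c)} .
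\]
We use the vague topology on $\bbD\setminus\{0\}$ for $\mu_m$ and the weak topology for $\ell_m$. In the continuum, the state of $(\phi,U)$ is $(\mu_\phi,\ell_\phi)$ rotated by $-U$.

For LERW, the curves $\Gamma^n$ converge uniformly to a simple curve. The inverse uniformizing maps then converge uniformly up to the boundary. By Proposition~\ref{prop:hadamard}(a), $S_{\lfloor t\sqrt n\rfloor}$ converges to the state of the pair $(\phi_t,U_t)$ in Lemma~\ref{lem:sle}, locally uniformly in $t>0$.

\subsection{Transferring estimates from LERW to DLA}

\begin{lemma}\label{lem:tight}
For $t>0$, the diameter of the DLA cluster $X_{\lfloor t\sqrt n\rfloor}$ is tight in $(0,\infty)$. It tends to zero in probability as $n\to\infty$ and then $t\to0$.
\end{lemma}

\begin{proof}
Consider the vertices from which the hitting distribution is at total variation distance more than $1/2$ from harmonic measure. Let $Z$ be their number divided by $n$. By Lemma~\ref{lem:shuffle}, $Z$ has the same law for DLA and LERW.

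Fix $r>0$. If the diameter of the cluster is much smaller than $r$, then no vertex outside $B(0,r)$ is counted, by the equicontinuity in Step 1 above. If the diameter is much larger than $r$, then every vertex of $B(0,r)$ outside the cluster is counted. Indeed, for a large constant $C$, the walk from such a vertex is likely to hit the cluster inside $B(0,Cr)$, while the walk from infinity is not.

Since $\mu_h$ is locally finite, has infinite total mass, has full support and has no atom at $0$, the diameter is small or large exactly when $Z$ is. The claims hold for LERW by (E1), so they hold for DLA.
\end{proof}

Fix $0<t_1<t_2$. Fix a smooth bump $0\le\psi_0\le1$ supported on an arc of length $1$, and put $b(\ell)=\min_r\ell(\psi_0(\cdot-r))$. For a function $F$ of a state and an angle, define
\[
\Pi^n(F)=\frac1{\sqrt n}\sum_m\sum_c|d_m(c)|\,F(S_m,\theta_m(c)).
\]

\begin{lemma}\label{lem:transfer}
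Let $b_0>0$. Let $F\ge0$ be bounded and continuous, and suppose that it vanishes unless $b(\ell)\ge b_0$ and $|\ell|\in[2t_1,2t_2]$. Then for DLA, with $C$ as in Lemma~\ref{lem:sle},
\begin{equation}\label{eq:transfer}
\lim_{n\to\infty}\bbE\,\Pi^n(F)=C\,\sM\Big[\int F(S,\theta)\,|v(\theta)|\,\ell(d\theta)\Big].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shuffle} we may work with LERW. Let $o$ be one side of its first edge. For a side $c$, consider the arc between $c$ and $o$ that does not contain the tip. This arc does not change as the path grows, so its angular length is nonincreasing. Let $d_m^o(c)\ge0$ be the decrease at step $m$. Then $d_m^o(c)=|d_m(c)-d_m(o)|$. Put $V_m=n^{-1/2}\sum_cd^o_m(c)$. The sum over $m$ telescopes, and therefore
\[
\sum_{m\le t_2\sqrt n}V_m\le4\pi t_2 .
\]

Suppose $b(\ell_m)\ge b_0$. The half-circle between $0$ and $\pi$ that does not contain $o$ carries $\ell_m$-mass at least $b_0$. Each side $c$ in it has $d_m^o(c)\ge|d_m(o)|$. So $|d_m(o)|\le V_m/b_0$, and $\Pi^n(F)$ is bounded by a deterministic constant. It thus suffices to prove that $\Pi^n(F)$ converges to $\int ds(t)\int F|v|\,d\ell$, and then to apply Lemma~\ref{lem:sle}(a).

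By~\eqref{eq:step} and Proposition~\ref{prop:hadamard}(b), the measure giving mass $\Delta_m/k_n$ to the time $m/\sqrt n$ converges to $ds(t)$. Proposition~\ref{prop:hadamard}(d) then gives the convergence of the part of $\Pi^n(F)$ with $|\theta|\ge\eps$.

It remains to show that the part with $|\theta|<\eps$ is small. During $[t_1,t_2]$, the angle $\theta_t(o)$ of the root of $\eta$ stays away from that of the tip. The telescoping sum of $V_m$ over this interval depends only on the initial and final angles of each side. So it converges to the corresponding quantity for $\eta$. Boundary points of $\eta$ move by the Loewner equation, so this quantity is
\[
\int_{t_1}^{t_2}ds(t)\int|v(\theta)-v(\theta_t(o))|\,\ell(d\theta)<\infty .
\]
By Proposition~\ref{prop:hadamard}(d), the part of $\sum V_m$ with $|\theta|\ge\eps$ converges to the part of this integral with $|\theta|\ge\eps$. Hence the remaining part tends to zero as $n\to\infty$ and then $\eps\to0$. Finally $d_m(o)=O(\Delta_m/k_n)$, so we may replace $d_m^o(c)$ by $|d_m(c)|$.
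\end{proof}

\subsection{The transport equation for boundary length}

From now on $X_m$ is DLA. We do not yet know that capacity is asymptotically continuous in $t=m/\sqrt n$. So we use the clock $\tau=\log t+s$, where $s$ is the log-capacity of the embedded cluster. Both $\log t$ and $s$ are $1$-Lipschitz in $\tau$. By Lemma~\ref{lem:tight}, the functions $t(\tau)$ and $s(\tau)$ and the maps $g_\tau$ converge locally uniformly along a subsequence.

Let $u_m$ be the angle of the image of $e_{m+1}$ under the uniformizing map, and put
\[
\sigma^n=\sum_m\frac{\Delta_m}{k_n}\,\delta_{(\tau_m,u_m)} .
\]
Sum~\eqref{eq:step} over $m$ and apply Proposition~\ref{prop:hadamard}(b),(c). This shows that $\sigma^n$ converges to a measure $\sigma$ with time marginal $ds$, and that $\log|g_\tau|$ satisfies the real part of~\eqref{eq:loewner}. Given the normalization at infinity, $g_\tau$ solves~\eqref{eq:loewner}. Put $\phi_\tau=g_\tau\bullet h$.

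We also use a second angular coordinate, in which the point opposite to the new edge is fixed at each step. Define $\tilde u_m\in\bbT$ recursively by requiring that $\tilde\theta_m(c)=\tilde u_m+\theta_m(c)$ satisfy
\[
\tilde\theta_{m+1}(c)=\tilde\theta_m(c)+d_m(c)
\]
for all existing sides $c$. Let $\tilde\ell^n_\tau$ and $\tilde\sigma^n$ be the length measure and the driving measure in this coordinate. By Proposition~\ref{prop:hadamard}(a), at each step the two coordinates differ by a rotation, up to $o(1)$.

\begin{proposition}\label{prop:transport}
Along a further subsequence, $\tilde\ell^n_\tau\to\tilde\ell_\tau$ locally uniformly and $\tilde\sigma^n\to\tilde\sigma$. The limit has the following properties.
\begin{enumerate}[(i)]
\item Every $\tilde\ell_\tau$ has full support, and for smooth $\psi$
\begin{equation}\label{eq:transport}
d\tilde\ell_\tau(\psi)=\frac{dt}\pi\int_\bbT\psi+\int_\bbT\tilde\ell_\tau\big(\psi'\,v(\cdot-u)\big)\,\tilde\sigma(d\tau,du).
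\end{equation}
\item For $F\ge0$ rotation invariant, $\bbE\int F(\phi_\tau,u)\,\sigma(d\tau,du)\le C\,\sM[F]$. For almost every $t$, the field at time $t$ has law $\sL_t$ up to rotation.
\item For $(ds+dt)$-almost every $\tau$, there is a rotation that maps $\ell_{\phi_\tau}$ to $\tilde\ell_\tau$. These rotations map $\sigma$ to $\tilde\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with $t\in[t_1,t_2]$. We first stop the process when $b(\ell_m)$ drops below $b_0$.

\medskip\noindent\textbf{Step 1: The equation.} All displacements in one step are $o(1)$, and the two new sides appear at $\tilde u_m+o(1)$. So the increment of $\tilde\ell^n(\psi)$ at step $m$ is
\[
\frac1{\sqrt n}\Big(2\psi(\tilde u_m)+o(1)+\sum_cd_m(c)\big(\psi'(\tilde\theta_m(c))+o(1)\big)\Big).
\]
By the DLA rule, $\tilde u_m$ is conditionally uniform given the past, up to $o(1)$. By the law of large numbers for martingales, the first terms add up to $\pi^{-1}dt\int\psi$.

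For sides with $|\theta_m(c)|\ge\eps$, we apply Proposition~\ref{prop:hadamard}(d). For the other sides, we apply Lemma~\ref{lem:transfer} to a continuous majorant of the indicator of $\{|\theta|\le\eps,\ b\ge b_0,\ |\ell|\in[2t_1,2t_2]\}$. Under $\sP$, the measure $|v|\,d\ell$ has no logarithmic singularity at the root and is integrable. So the right side of~\eqref{eq:transfer} tends to zero with $\eps$. This proves that $\tilde\ell^n$ is asymptotically equicontinuous and that its limits satisfy~\eqref{eq:transport}.

\medskip\noindent\textbf{Step 2: The law of the state.} Let $F_0\ge0$ be a bounded continuous function of the state, supported where $b$ is bounded below and $|\ell|$ lies in a compact subset of $(0,\infty)$. Let $\xi\ge0$ be continuous on $\bbT$, vanishing near $0$ and equal to $1$ on $[\pi/4,7\pi/4]$. Apply Lemma~\ref{lem:transfer} to
\[
F(S,\theta)=F_0(S)\,\xi(\theta)\big/\ell(\xi|v|).
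\]
By Proposition~\ref{prop:hadamard}(d), $\Pi^n(F)=(1+o(1))\sum_mF_0(S_m)\Delta_m/k_n$.

Pass to a joint limit of the measures $\sum_m(\Delta_m/k_n)\,\delta_{(\tau_m,u_m,\tilde u_m)}$. By Fatou's lemma, the mean measure of the limiting state is at most $C$ times the law of the state under $\sM$. This bound does not depend on $b_0$.

The first component of the limiting state is $(g_\tau)_*\mu_h$ rotated by $-u$, and the second is $\tilde\ell_\tau$ rotated by $-\tilde u$. By Lemma~\ref{lem:recover}, the field recovered from the first component is the rotation of $\phi_\tau$. This proves the bound in (ii). It also shows that $\tilde\ell_\tau$ is $\ell_{\phi_\tau}$ rotated by $\tilde u-u$. The measure $\ell_\phi$ almost surely has no rotational symmetry, so this rotation is a function of $\tau$.

For fixed $t$, the law of $S_{\lfloor t\sqrt n\rfloor}$ converges by Lemmas~\ref{lem:sle}(b) and~\ref{lem:shuffle}. For all but countably many $t$, the time $t$ almost surely corresponds to a single value of $\tau$. The same argument then gives the statements in (ii) and (iii) that concern $dt$.

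\medskip\noindent\textbf{Step 3: Removing the stopping.} Let $\psi\ge0$ be a smooth bump. The creation term in~\eqref{eq:transport} is nonnegative. So, by (ii), the expected negative variation of $\log\tilde\ell_\tau(\psi)$ is at most
\[
C(\psi,t_1,t_2)\;\sP\Big[\frac{\int|v(\theta-U)|\,\ell_\phi(d\theta)}{\min_r\ell_\phi(\psi(\cdot-r))}\Big].
\]
This is finite: the numerator has moments of all orders less than $2$, and the denominator has all negative moments. The bound does not depend on $b_0$.

At time $t_1$ the length measure has full support. Moreover $b(\ell)\ge\min_j\ell(\psi_j)$ for a finite family of narrow bumps $\psi_j$. Hence the probability of stopping before $t_2$ tends to zero with $b_0$. Applying the same bound to countably many bumps shows that $\tilde\ell_\tau$ has full support at all times.
\end{proof}

\subsection{Identification of the driving measure}

\begin{proof}[Proof of Theorem~\ref{thm:dla}]
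Let $\tilde\phi_\tau$ be $\phi_\tau$ rotated as in Proposition~\ref{prop:transport}(iii), and put $\tilde\sigma'=\nu_{\tilde\phi_\tau}(du)\,dt$. Let $t_1<t_2$ lie outside the exceptional set of times in Proposition~\ref{prop:transport}(ii). All integrals below are over the corresponding interval.

Apply~\eqref{eq:transport} to $\chi_{\eps,x}$, whose integral over $\bbT$ is $\eps$. Since $\tilde\ell_\tau$ always has full support, the chain rule gives
\begin{equation}\label{eq:balance}
\Phi_\eps(\tilde\ell_{\tau(t_2)})-\Phi_\eps(\tilde\ell_{\tau(t_1)})=\frac1\pi\int Y_\eps(\tilde\phi_\tau,u)\,\tilde\sigma'(d\tau,du)+\int A_\eps(\tilde\phi_\tau,u)\,\tilde\sigma(d\tau,du).
\end{equation}
The left side tends to zero in $L^1$, apart from a term of order $\eps$ coming from the additive constant.

Consider the field seen from $u$, modulo constants. Its mean measure is at most a finite multiple of $\sP$ under both $\tilde\sigma$ and $\tilde\sigma'$, by Proposition~\ref{prop:transport}(ii) and~\eqref{eq:root}. The estimates in Proposition~\ref{prop:flux} are uniform over rotations of $\psi$. So we may average~\eqref{eq:balance} over $\eps=2^{-j}$ with $k<j\le2k$ and let $k\to\infty$. Almost surely,
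\[
\frac{y_*}\pi\int\psi(u)\,\tilde\sigma'(d\tau,du)+a_*\int\psi(u)\,\tilde\sigma(d\tau,du)=0 .
\]
Taking $\psi=1$ shows that $a_*<0$. Letting $\psi$, $t_1$ and $t_2$ range over countable dense sets gives $\tilde\sigma=c_*\tilde\sigma'$ with $c_*=-y_*/(\pi a_*)$. Rotating back,
\[
\sigma=c_*\,\nu_{\phi}(du)\,dt .
\]
In particular $s$ is a continuous and strictly increasing function of $t$, so we may use $t$ as the clock. This proves (c). Part (b) now holds for every $t$ by continuity.

Let $K_t$ be the complement of the domain of $g_t$. We show that $\mu_h(K_t)=0$. Let $Z^n_\eps$ be $1/n$ times the number of vertices with $|\Psi_{\lfloor t\sqrt n\rfloor}|>1-\eps$. For LERW, $Z^n_\eps$ tends to zero in probability as $n\to\infty$ and then $\eps\to0$, because $\mu_h(\eta)=0$. By Lemma~\ref{lem:shuffle} the same holds for DLA. On the other hand, Proposition~\ref{prop:hadamard}(a) shows that for DLA every vertex off the cluster in a small neighborhood of $K_t$ is counted. So $\liminf_nZ^n_\eps\ge\mu_h(K_t)$, and $\mu_h(K_t)=0$.

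By monotonicity this holds for all $t$ at once, so every $K_t$ has empty interior. Carath\'eodory convergence to the complement of a set with empty interior implies Hausdorff convergence. Together with Lemma~\ref{lem:tight} near $t=0$, this gives the locally uniform convergence of the clusters and the continuity in (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:phases}}\label{sec:proof2}

We now return to the setting of Section~\ref{sec:qle}. A superscript $\delta$ refers to the $\delta$-approximation. We couple the approximations along the chosen subsequence so that $h$ is fixed and the Loewner chains converge almost surely. For $\kappa=4$ we use the critical area measure. It is conformally covariant and finite near the boundary~\cite{DRSV14,HP21}, and we apply covariance only to the individual SLE segments.

Each block of the $\delta$-approximation is a segment of the $\sP$-stationary SLE process. We use two consequences of this.
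\begin{itemize}
\item An additive functional of time that is invariant under adding constants to the field has the same mean per unit time as for SLE.
\item In the limit, $\phi_t$ has the $\sP$-law modulo constants. The mean measure of $(\phi_t,u)$ under $\sigma$ is $\sP$ per unit time.
\end{itemize}
We also recall from~\cite{RS05} that $\SLE_\kappa$ has hulls of zero Lebesgue measure for $\kappa\le4$, swallows almost every point of its hull for $4<\kappa<8$, and hits every point of its hull for $\kappa\ge8$; see~\cite{LSW04} for $\kappa=8$. Within a block the curve is independent of the field given its starting point. So the first two statements also hold with respect to quantum area.

Put $N(\phi)=\mu_\phi(\{|z|>1/100\})$. By the Koebe distortion theorem, for $t\le T$ the quantity $N(\phi^\delta_t)$ is bounded above and below by positive random variables depending only on $h$ and $T$. Their logarithms have moments of all orders.

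\subsection{The phase $\kappa\le4$}

The law of the ratio $\mu_{\phi^\delta_T}(\{|z|>1-\eps\})/N(\phi^\delta_T)$ does not depend on $\delta$, and the ratio tends to zero with $\eps$. Also $|g_T^\delta(z)|\to1$ for $z\in K_T\setminus K_T^\delta$. Hence, for every $\kappa$,
\begin{equation}\label{eq:noloss}
\mu_h(K_T\setminus K_T^\delta)\to0\quad\text{in probability.}
\end{equation}
For $\kappa\le4$ we have $\mu_h(K_T^\delta)=0$, and (a) follows.

\subsection{Area grows when $\kappa>4$}

Apply Section~\ref{sec:flux} with $\lambda=\mu_\phi$ and $\psi=1$. We first use the stationary SLE process to show that $a_*>0$.

The measure $\mu_{\phi_t}$ is transported by the flow and loses mass at the tip. So the increment of $\Phi_\eps$ over $[0,1]$ is at most $\int_0^1A_\eps\,dt-L_\eps$, where
\[
L_\eps=\eps\int_\bbT dx\int_0^1\frac{\chi_{\eps,x}(U_t)\,d\mu_h(K_t)}{\mu_{\phi_{t-}}(\chi_{\eps,x})} .
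\]
By stationarity modulo constants, the expected increment is $O(\eps)$.

Consider a time interval of length $\eps^2$. By scaling, with probability bounded below the curve absorbs a half-disk of radius $c\eps$ about its initial tip while staying within distance $C\eps$ of it. Also with probability bounded below, that half-disk carries a fixed fraction of the mass within distance $C'\eps$, for any fixed $C'$. On this event the interval contributes at least $c\eps^2$ to $L_\eps$. So $\bbE L_\eps\ge c>0$ for all small $\eps$, and therefore $a_*>0$.

Now consider the limiting QLE and rational times $t_1<t_2$. On the event $\{\mu_h(K_{t_1})=\mu_h(K_{t_2})\}$, the area measure is transported without loss. So on this event
\[
\Phi_\eps(\mu_{\phi_{t_2}})-\Phi_\eps(\mu_{\phi_{t_1}})=\int_{[t_1,t_2]\times\bbT}A_\eps(\phi_t,u)\,\sigma(dt,du).
\]
The use of Fubini's theorem is justified by the first assertion of Proposition~\ref{prop:flux}. After averaging over scales, the left side tends to $0$ and the right side to $a_*(t_2-t_1)>0$, both in probability. Hence the event has probability zero, and $\mu_h(K_t)$ is strictly increasing.

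\subsection{Swallowing and hitting}

For $z\in D_t$ with $\zeta=g_t(z)$ and $|\zeta|>1/2$, define
\[
W_t(z)=\mu_{\phi_t}\big(B(\zeta,(1-|\zeta|)/100)\big)\big/N(\phi_t).
\]
By the distortion theorem, the numerator lies between the $\mu_h$-masses of two balls about $z$ with radii comparable to $\CR_t(z)$. So, given $h$ and for $t\le T$, the quantity $W_t(z)$ is small exactly when $\CR_t(z)$ is small. This holds uniformly over all Loewner chains.

We consider functionals of the form
\begin{equation}\label{eq:functional}
\int\mu_h(dz)\int_0^T\frac{dV_t(z)}{N(\phi_{t-})},
\end{equation}
where $V_t(z)$ is nondecreasing and increases only when $|g_t(z)|>1/2$ or $t=T_z$.

Suppose $T=1$ and $V_1\le V^*$, where $V^*$ has a second moment. We claim that~\eqref{eq:functional} is integrable. Split time according to the dyadic interval $[2^{j-1},2^j)$ that contains $N(\phi_{t-})$. By the distortion theorem, a point that contributes at some time had $|g(z)|>1/100$ at all earlier times in $[0,1]$. So the points contributing for a given $j$ have total mass at most $2^j$, and each $j$ contributes at most $2V^*$. The number of values of $j$ that occur has moments of all orders, which proves the claim.

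\begin{proof}[Proof of (b)]
Let $V(z)$ jump by one at time $T_z$ if $\limsup_{t\uparrow T_z}W_t(z)<\eps$, and be constant otherwise. For SLE, almost every point of the hull is swallowed. By dominated convergence, the mean of~\eqref{eq:functional} tends to zero with $\eps$. The mean is the same for the $\delta$-approximation. Therefore
\[
\mu_h\big(\{z\in K_T^\delta:\ \inf\nolimits_{t<T^\delta_z}\CR^\delta_t(z)<r\}\big)\to0
\]
in probability as $r\to0$, uniformly in $\delta$.

If the limiting process hits $z$ by time $T$, then for every $r$ there is $t<T_z$ with $\CR_t(z)<r$. Then $\CR^\delta_t(z)<r$ for all small $\delta$. By~\eqref{eq:noloss} and Fatou's lemma, the set of such points has $\mu_h$-measure zero.
\end{proof}

\begin{proof}[Proof of (c)]
For $\eps>0$ and $0<\rho<1/2$, let $V_t(z)$ be the total decrease of $\log\CR(z)$ over the times up to $t$ at which $W(z)\ge\eps$ and $|g(z)|>1-\rho$. Denote~\eqref{eq:functional} by $I_{\eps,\rho}$.

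Away from the origin, $\sup_z\mu_h(B(z,r))\le\Xi\,r^c$, where $c>0$ and $\Xi$ has a small positive moment. So $V_1$ is bounded by a variable $V^*$ with moments of all orders. For SLE, dominated convergence gives $\bbE I_{\eps,\rho}\to0$ as $\rho\to0$. Hence
\begin{equation}\label{eq:small}
\lim_{\rho\to0}\ \sup_\delta\ \bbE I^\delta_{\eps,\rho}=0\qquad\text{for every }\eps>0 .
\end{equation}

Suppose that the limiting process swallows a point $z$ before time $T$. Then there are a ball $B$ about $z$ and $r>0$ such that $\CR_t>2r$ on $B$ for all $t<T_z$, while $|g_t|\to1$ uniformly on $B$ as $t\uparrow T_z$. Given $\rho$, choose $t<T_z$ with $|g_t|>1-\rho/2$ on $B$. For small $\delta$ we then have $|g_t^\delta|>1-\rho$ and $\CR_t^\delta>r$ on $B$.

By~\eqref{eq:noloss}, with probability tending to one, at least half of the mass of $B$ lies in $K_T^\delta$. Since $\kappa\ge8$, the approximation hits all of these points. So their conformal radii pass continuously from $r$ to $r/2$ while $|g^\delta|>1-\rho$. During this passage $W^\delta$ is bounded below by a constant depending only on $h$, $B$, $r$ and $T$.

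Thus, for small enough $\eps$, the functional $I^\delta_{\eps,\rho}$ is asymptotically bounded below by a positive quantity that does not depend on $\rho$. By~\eqref{eq:small} this has probability zero. So no point is swallowed.

It remains to show that $K_t$ has nonempty interior. Since $\mu_h(K_t)>0$, it suffices to show that $\mu_h(\partial D_t)=0$ for fixed $t$. The domain $D_t$ is a H\"older domain~\cite[Theorem 1.4]{MS16}, so its boundary is mean porous~\cite{KR97}. This means that for some $c>0$ and each $z\in\partial D_t$, a fraction at least $c$ of the dyadic scales $r$ admit a ball of radius $cr$ in $D_t\cap B(z,r)$.

For $\mu_h$-almost every $z$, the ergodic theorem provides $c'>0$ such that, at a fraction at least $1-c/2$ of the scales, every such ball has mass at least $c'\mu_h(B(z,r))$. So $\mu_h$-almost no point of $\partial D_t$ is a density point of $\partial D_t$. The Besicovitch density theorem gives $\mu_h(\partial D_t)=0$.
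\end{proof}

\end{document}
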